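# The sharp exponent in the probabilistic cover-free problem, and a new upper bound for cover-free families

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alon, Gilboa and Gueron asked how small $\Pr(X_0\subseteq X_1\cup\dots\cup X_r)$ can be for i.i.d. random subsets $X_0,\dots,X_r$ of an $n$-element set. We prove that it is at least $\exp(-((\ln 2)^2+o(1))\,n/r)$ as $r\to\infty$, uniformly in $n$, and that the constant $(\ln2)^2$ is best possible. Thus the uniform distribution on one layer of the cube has the asymptotically optimal exponent, and no choice of random masks removes the 44% space overhead of a Bloom filter. We also prove that for large $r$ the rate of $r$-cover-free families is at most $0.74\ln r/r^2$. This improves the bound $(2+o(1))\ln r/r^2$ of D'yachkov and Rykov from 1982.

## 1. Introduction

For a probability distribution $\mu$ on $2^{[n]}$, let $X_0,\dots,X_r$ be independent with law $\mu$, and put
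$$\tau_r(\mu)=\Pr(X_0\subseteq X_1\cup\dots\cup X_r),\qquad \tau_r(n)=\min_\mu\tau_r(\mu).$$
A family is *$r$-cover-free* if no member is contained in the union of at most $r$ others. Let $g_r(n)$ be the largest size of such a family in $2^{[n]}$, and let $\rho(r)=\limsup_n \frac1n\ln g_r(n)$.

### Previous results

Alon, Gilboa and Gueron [1] determined $\tau_1(n)$. For $r\ge2$ they showed that the uniform distribution on a suitable layer of the cube is exponentially better than any distribution supported on an $r$-cover-free family. They also proved $\tau_r(n)\ge C_r r^{-8n/r}$ for large $n$. The best previous lower bound is due to Hunter, Milojević, Sudakov and Tomon [9]:
$$\tau_r(n)\ge 2^{-n/r-2}.$$
In the other direction, the distribution behind the Bloom filter [2] gives about $\exp(-(\ln2)^2n/r)$. So the coefficient of $n/r$ was known to lie between $(\ln 2)^2$ and $\ln 2$. This is the gap between the size of a Bloom filter and the information-theoretic bound.

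When the number of covering sets is Poisson, the constant $(\ln2)^2$ follows from the FKG argument used in group testing [3, 12]. That argument transfers to exactly $r$ sets when $n=o(r^2)$. It gives nothing in the regime of [1], where $r$ is fixed and $n\to\infty$, because the Poisson tail then swamps the probability being estimated.

For cover-free families, the best asymptotic bounds we know of are
$$((\ln2)^2+o(1))\frac1{r^2}\le\rho(r)\le(2+o(1))\frac{\ln r}{r^2}.$$
The lower bound is due to D'yachkov, Rykov and Rashad [5] and the upper bound to D'yachkov and Rykov [4]; see also [6].

### New results

**Theorem 1.** *For every $\varepsilon>0$ there is $r_0$ such that for all $r\ge r_0$ and all $n$,*
$$\exp\Big(-\big((\ln2)^2+\varepsilon\big)\frac nr\Big)\le\tau_r(n)\le2\exp\Big(-\big((\ln2)^2-\varepsilon\big)\frac nr\Big).$$
*The upper bound holds for the uniform distribution on sets of size $\lfloor n/(1+r/\ln2)\rfloor$.*

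The lower bound is the new part. It follows from a covering inequality for an arbitrary random set.

**Theorem 2.** *For every $\varepsilon>0$ there is $R_0$ such that the following holds for all real $R\ge R_0$. Let $Y$ be a random subset of a finite set $A$, put $p(T)=\Pr(T\subseteq Y)$, and assume $p(A)>0$. Define*
$$N=\sum_{T\subseteq A}\frac{R^{-2|T|}}{p(T)}.$$
*If $Y_1,\dots,Y_r$ are independent copies of $Y$ and $r\ge(\ln2+\varepsilon)R$, then*
$$\Pr(Y_1\cup\dots\cup Y_r=A)\ge N^{-r}.$$

By a separate argument we improve the D'yachkov–Rykov bound.

**Theorem 3.** *For all sufficiently large $r$, $\ \rho(r)\le0.74\,\dfrac{\ln r}{r^2}$.*

Theorem 3 does not remove the factor $\ln r$ between the bounds on $\rho(r)$, and Theorem 1 does not give the exact exponent for an individual $r$. We leave both questions open.

Theorem 1 has two immediate consequences.

*Bloom filters.* Assign masks $f(x)\subseteq[n]$ to $M$ keys, with any joint distribution. Store a set of at most $r$ keys as the union of their masks, and accept a query if its mask lies in that union. Suppose every false positive has probability at most $\varphi$. Condition on $f$ and apply Theorem 1 to the masks of $r+1$ independent uniform keys. This gives $\varphi+r/M\ge\tau_r(n)$, so
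$$n\ge(\log_2e-o(1))\,r\log_2\frac1{\varphi+r/M}\qquad(r\to\infty),$$
uniformly in $\varphi$ and $M$. The factor $\log_2 e\approx1.44$ is the one Bloom filters achieve.

*List decoding.* In any family of $M$ subsets of $[n]$, some union of at most $r$ members contains at least $M\tau_r(n)$ members. Hence list-decoding disjunctive codes with any list size $e^{o(n)}$ have rate at most $(\ln2+o(1))/r$ bits. For large $r$ they cannot approach the counting bound $1/r$.

### Notation

We identify sets with their indicator vectors. Entropy $H$, mutual information $I$, relative entropy $\mathrm{KL}$ and binary entropy $h$ use natural logarithms. All random variables take finitely many values. We use the Gibbs inequality in the two forms
$$H(X)+\mathbb E\ln g(X)\le\ln\sum_xg(x),\qquad \mathbb E_Qf\le \mathrm{KL}(Q\|P)+\ln\mathbb E_Pe^f, \tag{1}$$
where $g>0$. We also use
$$x(1-\ln x)-x^2\le h(x)\le x\ln R+1/R\qquad(0\le x\le1,\ R\ge1). \tag{2}$$

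## 2. Reductions

### Theorem 1 from Theorem 2

Put $R=r/(\ln2+\varepsilon)$ and $p(T)=\Pr(T\subseteq X_1)$. For $A$ in the support of $\mu$, let $N(A)=\sum_{T\subseteq A}R^{-2|T|}/p(T)$. Then
$$\mathbb E N(X_0)=\sum_{T:\,p(T)>0}R^{-2|T|}\le e^{n/R^2}.$$
Apply Theorem 2 to $Y=X_1\cap A$ for each $A$, and then use Jensen's inequality:
$$\tau_r(\mu)\ge\mathbb E\big[N(X_0)^{-r}\big]\ge e^{-rn/R^2}=e^{-(\ln2+\varepsilon)^2n/r}.$$
Since $\varepsilon$ is arbitrary, this is the lower bound.

For the upper bound, let $\mu$ be uniform on $\ell$-sets, where $\ell=\lfloor n/(1+r/\ln2)\rfloor$. Each point lies in $W=X_1\cup\dots\cup X_r$ with probability $1-(1-\ell/n)^r\le1/2$. The coordinates of a uniform $\ell$-set are negatively associated. This property is preserved by combining independent families and by taking increasing functions of disjoint blocks [10]. So the coordinates of $W$ are negatively associated, and
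$$\tau_r(\mu)\le2^{-\ell}\le2\exp\big(-(\ln2)^2n/(r+\ln2)\big).\qquad\square$$

### Theorem 2 from an approximate covering statement

In the setting of Theorem 2, write $S_j=A\setminus(Y_1\cup\dots\cup Y_j)$. Sections 3 and 4 prove the following.

**Proposition 4.** *For all $b,\eta>0$ there is $R_0(b,\eta)$ such that for $R\ge R_0$ and $m=\lceil R\ln2\rceil$,*
$$N^m\,\mathbb Ee^{-b|S_m|}\ge e^{-\eta|A|}.$$

*Proof of Theorem 2.* We may assume $\varepsilon<1$. For $\phi\ge0$ put $u(\phi)=\sin\min(\phi,\pi/2)$ and
$$G_j(\phi)=N^j\,\mathbb E\,u(\phi)^{2|S_j|},$$
with $0^0=1$. Since $N\ge1$, this is nondecreasing in both $j$ and $\phi$. We must show $G_r(0)\ge1$.

Let $u=u(\phi)$ and $c=\sqrt{1-u^2}=u'(\phi)$. For fixed $S\subseteq A$, expanding the product and applying Cauchy–Schwarz gives
$$\mathbb E\,u^{2|S\setminus Y|}=\mathbb E\prod_{i\in S}\big(u^2+c^2\mathbf 1_{i\in Y}\big)=\sum_{T\subseteq S}c^{2|T|}u^{2|S\setminus T|}p(T)\ge\frac{(u+c/R)^{2|S|}}N.$$
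By concavity, $u+c/R\ge u(\phi+1/R)$. Hence
$$G_{j+1}(\phi)\ge G_j(\phi+1/R).$$

Put $\theta=\varepsilon/3$, $e^{-b}=\sin^2\theta$ and $e^{-\eta}=\cos^2\theta$. Replacing $(A,Y)$ by $(S,Y\cap S)$ cannot increase $N$. So Proposition 4, applied conditionally on $S_j$, gives $G_{j+m}(\theta)\ge G_j(\pi/2-\theta)$. With $l=\lceil\theta R\rceil$ we obtain
$$G_{2l+m}(0)\ge G_{l+m}(\theta)\ge G_l(\pi/2-\theta)\ge G_0(\pi/2)=1.$$
Finally, $2l+m\le(\ln2+\varepsilon)R\le r$ for large $R$. $\square$

## 3. Two lemmas

The first lemma supplies a potential function. It is the source of the constant $\ln 2$.

**Lemma 5.** *For $b,\eta>0$ there is a function $v(s,y)$ on $[0,1]\times\mathbb R$ with bounded Lipschitz gradient, convex in $y$ and with $\inf v_y>0$, such that*

1. *$v(0,y)\ge by-\eta$ for $y\ge0$;*
2. *$v(s,1)\le\eta$ for $s\ge\ln2$;*
3. *$v_s(s,y)+2\sqrt{y\,(e^{v_y(s,y)}-1)}\ge0$ for $y\ge0$.*

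*Proof.* Let $L=\ln2$. For $0\le\beta\le L$ define $\Phi(\beta)=\beta/L^2$. For $\beta\ge L$ define $\Phi(\beta)=1/\lambda$, where $\lambda\in(0,L]$ is given by $e^{-\lambda}+e^{-\beta}=1$.

The function $g(x)=(e^x-1)/x^2$ is decreasing on $(0,1]$, and $g(L)=1/L^2$. For $\beta\ge L$ we have $\Phi'(\beta)=g(\lambda)$. Thus $\Phi$ is $C^1$ and convex, and $\Phi(\beta)\ge\beta/L^2$. Moreover,
$$\Phi(\beta)^2\le(e^\beta-1)\Phi'(\beta). \tag{3}$$
For $0<\beta\le L$ this says $g(\beta)\ge g(L)$. For $\beta\ge L$ it is an equality, because $(e^\beta-1)(e^\lambda-1)=1$.

Put $\gamma=\eta/(1+b^2)$ and
$$v(s,y)=\gamma y+\max_{0\le\beta\le b}\{\beta y-s^2\Phi(\beta)-\gamma\beta^2\}.$$
This is convex in $y$. By strong concavity in $\beta$, the maximizer $\beta^*$ is unique and Lipschitz in $(s,y)$. Therefore $v_y=\gamma+\beta^*$ and $v_s=-2s\Phi(\beta^*)$, which gives the stated regularity.

Taking $\beta=b$ gives property 1, and $\Phi(\beta)\ge\beta/L^2$ gives property 2. Property 3 is trivial if $\beta^*=0$. Otherwise optimality gives $y\ge s^2\Phi'(\beta^*)$, and then (3) gives $y(e^{v_y}-1)\ge s^2\Phi(\beta^*)^2$. $\square$

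The second lemma is a variant of the pinning lemma of Montanari [13] and Raghavendra and Tan [14]; compare the measure decompositions of Eldan [7]. It says that once a little information about a random set is revealed, its marginals are insensitive to a much smaller amount of further information.

**Lemma 6.** *Let $X$ be a random subset of $[w]$ and let $\zeta>0$. There is a random variable $Z$, jointly distributed with $X$, such that*
$$I(X;Z)\le\zeta\sum_ih(\Pr(i\in X)), \tag{4}$$
*and such that every $W$ jointly distributed with $(X,Z)$ satisfies*
$$\mathbb E\big\|\mathbb E[X\mid Z,W]-\mathbb E[X\mid Z]\big\|_1\le2\sqrt{\mathbb E|X|\cdot I(X;W\mid Z)/\zeta}. \tag{5}$$

*Proof.* Write $X_i=\mathbf 1_{i\in X}$. Choose $Z$ to maximize $H(X\mid Z)-\zeta\sum_iH(X_i\mid Z)$. The maximum exists: we are averaging a continuous function on a simplex over mixtures with a given barycenter, and the convex hull of its graph is compact.

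Comparison with a constant variable gives (4). Comparison with $(Z,W)$ gives
$$\sum_iI(X_i;W\mid Z)\le I(X;W\mid Z)/\zeta.$$
Let $x_i=\mathbb E[X_i\mid Z]$ and $x_i'=\mathbb E[X_i\mid Z,W]$. Relative entropy dominates squared Hellinger distance, so $I(X_i;W\mid Z)\ge\mathbb E(\sqrt{x_i'}-\sqrt{x_i})^2$. Also $\sum_i\mathbb E(\sqrt{x_i'}+\sqrt{x_i})^2\le4\mathbb E|X|$. Cauchy–Schwarz now gives (5). $\square$

## 4. Proof of Proposition 4

Let $A=[w]$ and let $\nu$ be the law of $Y$. We construct *dependent* random sets $Y_1,\dots,Y_m$, with joint law $Q$, such that
$$\mathrm{KL}(Q\|\nu^{\otimes m})+b\,\mathbb E_Q|S_m|\le m\ln N+3\eta w. \tag{6}$$
By (1), this proves the proposition with $3\eta$ in place of $\eta$, which suffices.

Each new set is conditioned to contain a sparse random sample $T$ of the uncovered points. The definition of $N$ makes this conditioning cheap when $T$ has large entropy. Lemma 6 lets us compute that entropy from the conditional probabilities that individual points are uncovered. These probabilities may be far from uniform, and the potential $v$ accounts for that.

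Take $v$ from Lemma 5 and write $V(s,y)=\sum_iv(s,y_i)$ for $y\in\mathbb R^w$. Fix a small $\delta\in(0,1)$. Below, $C$ denotes constants depending only on $v$. The notation $o(1)$ refers to $R\to\infty$ with $v$ and $\delta$ fixed, uniformly in $w$ and $\nu$. Put
$$s_j=(m-j)/R\in[0,1],\qquad\zeta_k=(\ln R)^{-2-k}.$$
All expectations in this section refer to the following process.

### 4.1. The process

The $m$ steps are grouped into phases, which start at deterministic times $0=t_1<t_2<\cdots$.

**Start of phase $k$.** Apply Lemma 6, with parameter $\zeta_k$, to the unconditional law of $S_{t_k}$. Generate the resulting variable $U_k$ from $S_{t_k}$ using fresh randomness. Put $\sigma^k=\mathbb E[S_{t_k}\mid U_k]$, and set an auxiliary vector $y$ equal to $\sigma^k$.

**A step from time $j$ to time $j+1$ in phase $k$.** Let $\mathcal H$ be the list of all variables generated so far. Abbreviate $S=S_j$, $s=s_j$, $U=U_k$ and $\sigma=\sigma^k$. Define
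$$\beta_i=v_y(s,y_i),\qquad z_i=e^{\beta_i}-1,\qquad\bar z_i=e^{v_y(s,\sigma_i)}-1,\qquad a_i=\frac1R\sqrt{\frac{\bar z_i}{\sigma_i+\delta}}.$$
Both $\bar z_i$ and $a_i$ are functions of $U$, and $a_i\le C/(R\sqrt\delta)<1$ for large $R$. Conditionally on $\mathcal H$, do the following.

1. Form $T\subseteq S$ by including each $i\in S$ independently with probability $a_i$.
2. Draw $Y_{j+1}$ from $\nu$ conditioned on containing $T$. Put $D=Y_{j+1}\cap S$, so that $S_{j+1}=S\setminus D$.
3. Apply Lemma 6, with parameter $\zeta_0$, to the law of $D$ given $\mathcal H$. Generate the resulting variable $Z$ from $(\mathcal H,D)$ using fresh randomness.
4. Put $d=\mathbb E[D\mid\mathcal H,Z]$, $B=\{i:d_i>\delta\}$ and $q_i=d_i\mathbf 1_{i\notin B}$. Replace $y$ by $y-q$.

**End of phase $k$.** Let $t_{k+1}$ be the first time $t>t_k$ at which $t=m$ or $\mathbb E|S_{t_k}\setminus S_t|>\delta^2w$.

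There are $K\le1+\delta^{-2}$ phases. At the final time $t_{K+1}=m$ we also generate $U_{K+1}$ and $\sigma^{K+1}$ as above. Since $\mathbb E\|q\|_1\le\mathbb E|D|$, at the start of every step we have
$$\mathbb E\|y-\sigma\|_1\le\mathbb E|S_{t_k}\setminus S|\le\delta^2w. \tag{7}$$

### 4.2. The cost of a step

Let $\kappa_j=\mathbb E\,\mathrm{KL}(\mathrm{Law}(Y_{j+1}\mid\mathcal H)\,\|\,\nu)$.

**Lemma 7.** *In every step,*
$$\kappa_j+\mathbb EV(s-1/R,\,y-q)-\mathbb EV(s,y)\le\ln N+(C\sqrt\delta+o(1))(\mathbb E|D|+w/R).$$

*Proof.* Write $\lesssim$ for inequality up to an additive error $(C\sqrt\delta+o(1))(\mathbb E|D|+w/R)$, and abbreviate $Y=Y_{j+1}$.

Given $(\mathcal H,T)$, the law of $Y$ has relative entropy $\ln(1/p(T))$ with respect to $\nu$. Also, $Z$ and $T$ are independent given $(\mathcal H,Y)$. Hence
$$\kappa_j=\mathbb E\ln\frac1{p(T)}-I(T;Y\mid\mathcal H)=\mathbb E\ln\frac1{p(T)}-H(T\mid\mathcal H)+H(T\mid\mathcal H,Y,Z). \tag{8}$$

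*The first two terms of (8).* Apply (1), conditionally on $U$, with weights $R^{-2|T|}/p(T)$:
$$\mathbb E\ln\frac1{p(T)}\le\ln N+2\ln R\cdot\mathbb E|T|-H(T\mid U).$$
Let $\pi_i=\Pr(i\in S\mid U,\,T\cap[i-1])$. Because $a_i$ is a function of $U$, we have
$$\mathbb E|T|=\sum_i\mathbb E\,a_i\pi_i,\qquad H(T\mid U)=\sum_i\mathbb E\,h(a_i\pi_i),\qquad H(T\mid\mathcal H)=\sum_i\mathbb E\,\pi_ih(a_i).$$
The lower bound in (2), together with $\sum_ia_i^2=o(1)w/R$, gives
$$\mathbb E\ln\frac1{p(T)}-H(T\mid\mathcal H)\lesssim\ln N+\sum_i\mathbb E\,a_i\pi_i\big[\ln(R^2a_i^2\pi_i)-2\big]. \tag{9}$$

*The last term of (8).* Put $z_i'=z_i$ for $i\notin B$ and $z_i'=\delta z_i$ for $i\in B$. These are functions of $(\mathcal H,Z)$. Since $T\subseteq D$, inequality (1) gives
$$H(T\mid\mathcal H,Y,Z)+\mathbb E\sum_{i\in T}\ln z_i'\le\mathbb E\sum_{i\in D}\ln(1+z_i')\le\mathbb E\langle\beta,q\rangle+C\delta\,\mathbb E|D|.$$

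Replacing $z_i'$ by $z_i$ on the left costs $\ln(1/\delta)\,\mathbb E|T\cap B|$. To bound this, apply the second form of (1) to the laws of $T$ given $(\mathcal H,Z)$ and given $\mathcal H$:
$$\mathbb E|T\cap B|\le I(T;Z\mid\mathcal H)+(e-1)\,\mathbb E\sum_{i\in B}a_i.$$
By data processing, (4) and (2),
$$I(T;Z\mid\mathcal H)\le I(D;Z\mid\mathcal H)\le\zeta_0(\ln R\cdot\mathbb E|D|+w/R).$$
Also $\mathbb E|B|\le\mathbb E|D|/\delta$. Hence $\mathbb E|T\cap B|=o(1)(\mathbb E|D|+w/R)$.

Next, $|\ln z_i-\ln\bar z_i|\le C|y_i-\sigma_i|$. By (7), replacing $z_i$ by $\bar z_i$ costs at most $C\delta^{3/2}w/R$. Therefore
$$H(T\mid\mathcal H,Y,Z)\lesssim\mathbb E\langle\beta,q\rangle-\sum_i\mathbb E\,a_i\pi_i\ln\bar z_i. \tag{10}$$

Combining (8), (9) and (10) with the definition of $a_i$, we get
$$\kappa_j-\mathbb E\langle\beta,q\rangle\lesssim\ln N+\sum_i\mathbb E\,a_i\pi_i\Big[\ln\frac{\pi_i}{\sigma_i+\delta}-2\Big]. \tag{11}$$

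*Replacing $\pi$ by $\sigma$.* By Jensen's inequality, (7), and (5) applied to $S_{t_k}$ with $W=T$,
$$\sum_i\mathbb E|\pi_i-\sigma_i|\le\mathbb E\big\|\mathbb E[S\mid U,T]-\sigma\big\|_1\le\delta^2w+2\sqrt{wH(T)/\zeta_k}.$$
By (2), $H(T)\le C\delta^{-1/2}w\ln R/R$. Moreover, $1/\zeta_k$ is at most a fixed power of $\ln R$. So the right side is at most $(\delta^2+o(1))w$.

We now use the elementary bounds
$$\pi_i\ln\frac{\pi_i}{\sigma_i+\delta}\le\frac{|\pi_i-\sigma_i|}\delta,\qquad Ra_i\sigma_i\ge\sqrt{\sigma_i\bar z_i}-C\sqrt\delta,\qquad Ra_i\le \frac C{\sqrt\delta}.$$
Together with property 3 of Lemma 5, they turn (11) into
$$\kappa_j-\mathbb E\langle\beta,q\rangle\lesssim\ln N-\frac2R\sum_i\mathbb E\sqrt{\sigma_i\bar z_i}\le\ln N+\frac1R\sum_i\mathbb E\,v_s(s,\sigma_i). \tag{12}$$

*The change in potential.* The gradient of $v$ is Lipschitz, and $\sum_i\mathbb Eq_i^2\le\delta\,\mathbb E|D|$. Taylor's theorem and (7) give
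$$\mathbb EV(s-1/R,y-q)-\mathbb EV(s,y)\lesssim-\mathbb E\langle\beta,q\rangle-\frac1R\sum_i\mathbb E\,v_s(s,\sigma_i).$$
Adding this to (12) proves the lemma. $\square$

### 4.3. The cost of changing phase

**Lemma 8.** *Let $y$ be the auxiliary vector at the end of phase $k$, and let $t=t_{k+1}$. Then*
$$\mathbb EV(s_t,\sigma^{k+1})\le\mathbb EV(s_t,y)+o(1)w.$$

*Proof.* Put $W=U_{k+1}$, and let $\mathcal G$ list all variables generated before $W$. By construction and (4),
$$I(\mathcal G;W)=I(S_t;W)\le\zeta_{k+1}w.$$
Mark the variables of the step from $j$ to $j+1$ with a superscript $j$, for $t_k\le j<t$. Since $y=\sigma^k-\sum_jq^j$ and $q^j\le d^j$, we have coordinatewise
$$S_t\le y+(S_{t_k}-\sigma^k)+\sum_j(d^j-D^j). \tag{13}$$

We show that the last two terms have small conditional expectation given $W$. By Jensen's inequality and (5),
$$\mathbb E\big\|\mathbb E[S_{t_k}-\sigma^k\mid W]\big\|_1\le2\sqrt{w\,I(S_{t_k};W\mid U_k)/\zeta_k}\le2w\sqrt{\zeta_{k+1}/\zeta_k}=o(1)w.$$
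Put $J_j=I(D^j;W\mid\mathcal H^j,Z^j)$. The chain rule gives $\sum_jJ_j\le I(\mathcal G;W)$. The sets $D^j$ are disjoint, so $\sum_j\mathbb E|D^j|\le w$. Apply (5) conditionally on each $\mathcal H^j$, and use Jensen's inequality and Cauchy–Schwarz:
$$\sum_j\mathbb E\big\|\mathbb E[d^j-D^j\mid W]\big\|_1\le2\sum_j\sqrt{\mathbb E|D^j|\,J_j/\zeta_0}\le2w\sqrt{\zeta_{k+1}/\zeta_0}=o(1)w.$$

Taking conditional expectations in (13) now gives $\sigma^{k+1}\le\mathbb E[y\mid W]+\Delta$, where $\mathbb E\|\Delta\|_1=o(1)w$. The lemma follows because $v$ is increasing, Lipschitz and convex in its second argument. $\square$

### 4.4. Conclusion

Sum Lemma 7 over all steps and Lemma 8 over the at most $1+\delta^{-2}$ phases. The quantities $\mathbb E|D|+w/R$ sum to at most $2w$, and $\sigma^1$ is the all-ones vector. Thus
$$\sum_j\kappa_j+\mathbb EV(0,\sigma^{K+1})\le m\ln N+w\,v(m/R,1)+(C\sqrt\delta+o(1))w.$$
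By Lemma 5, $\mathbb EV(0,\sigma^{K+1})\ge b\,\mathbb E|S_m|-\eta w$ and $v(m/R,1)\le\eta$. By the chain rule and convexity of relative entropy, $\mathrm{KL}(Q\|\nu^{\otimes m})\le\sum_j\kappa_j$.

Choosing first $\delta$ small and then $R$ large gives (6). This proves Proposition 4, and with it Theorems 1 and 2. $\square$

## 5. Proof of Theorem 3

We use the bound of Kabatiansky and Levenshtein [11]. For fixed $\alpha\in(0,1)$, a set of unit vectors in $\mathbb R^n$ with pairwise inner products at most $\alpha$ has size at most
$$\exp\big(n[(1+\xi)\ln(1+\xi)-\xi\ln\xi]+o(n)\big),\qquad\xi=\tfrac12\big((1-\alpha^2)^{-1/2}-1\big). \tag{14}$$

Put $\alpha=1.21/r$, $m=\lceil0.64r\rceil$ and $t=r-m$. As $r\to\infty$, the square bracket in (14) is asymptotic to $\frac12\alpha^2\ln r=0.73205\ln r/r^2$.

Fix a large $r$. Suppose, for a contradiction, that for arbitrarily large $n$ there is an $r$-cover-free family $\mathcal F\subseteq2^{[n]}$ with $\ln|\mathcal F|\ge0.74\,n\ln r/r^2$.

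Call $A\in\mathcal F$ *good* if for every nonnegative vector $f$ supported on $A$ there is $B\in\mathcal F\setminus\{A\}$ with
$$\sum_{i\in B}f_i^2\ge\alpha\|f\|_2^2+(1-\alpha)\frac{\|f\|_1^2}n. \tag{15}$$

**Step 1: at least half of the members are good.** For each bad $A$, choose a nonnegative unit vector $f_A$, supported on $A$, that violates (15) for every $B\neq A$. Write
$$f_A=c_A\mathbf 1/\sqrt n+e_Ag_A,$$
where $g_A\perp\mathbf 1$ is a unit vector, $c_A,e_A\ge0$ and $c_A^2+e_A^2=1$. We have $c_A^2=\|f_A\|_1^2/n\le|A|/n$ and $A\ne[n]$, so $e_A^2\ge1/n$.

The right side of (15) for $f_A$ equals $c_A^2+\alpha e_A^2$. For distinct bad $A$ and $B$, therefore,
$$\langle f_A,f_B\rangle\le\frac12\sum_{i\in A\cap B}(f_{A,i}^2+f_{B,i}^2)\le\frac{c_A^2+c_B^2}2+\alpha\,\frac{e_A^2+e_B^2}2.$$
Subtracting $c_Ac_B$ gives
$$e_Ae_B\langle g_A,g_B\rangle\le\alpha e_Ae_B+\tfrac12\big[(c_A-c_B)^2+(e_A-e_B)^2\big].$$

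Split the quarter circle containing the points $(c_A,e_A)$ into $2n$ arcs of length at most $1/n$. Within one arc, $\langle g_A,g_B\rangle\le\alpha+1/n$. By (14) and the continuity of its exponent in $\alpha$, fewer than $|\mathcal F|/2$ members are bad when $n$ is large.

**Step 2: a good set is mostly covered by $m$ others.** Let $A$ be good. Among all distributions on $\mathcal F\setminus\{A\}$, choose one whose marginals $p_i=\Pr(i\in B)$ minimize $\sum_{i\in A}e^{-mp_i}$. Put $f_i=e^{-m(p_i-\alpha)/2}$ for $i\in A$, and $f_i=0$ otherwise.

Moving a little mass to any $B\ne A$ cannot decrease the objective. Hence $\sum_if_i^2p_i\ge\sum_{i\in B}f_i^2$ for every such $B$. By (15),
$$\frac{m(1-\alpha)}n\|f\|_1^2\le m\sum_{i\in A}f_i^2(p_i-\alpha)=\sum_{i\in A}2f_i^2\ln\frac1{f_i}\le2e^{-1/2}\|f\|_1-\|f\|_2^2.$$
The last inequality is $\ln x\le x-1$ at $x=e^{-1/2}/f_i$. Maximizing the resulting quadratic in $\|f\|_1$ gives $\|f\|_2^2\le n/(em(1-\alpha))$. So
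$$\sum_{i\in A}e^{-mp_i}\le u:=\frac{e^{-1-m\alpha}}{m(1-\alpha)}\,n.$$

Drawing $m$ independent members from this distribution leaves at most $u$ points of $A$ uncovered on average. Thus there is $A'\subseteq A$ with $|A'|\le u$ such that $A\setminus A'$ is covered by at most $m$ other members. Since $\mathcal F$ is $r$-cover-free, $A'$ is nonempty and cannot be covered by $t$ members other than $A$.

**Step 3: counting private subsets.** We finish with the counting argument of Erdős, Frankl and Füredi [8]. Call a subset of $A$ *private* if it lies in no other member of $\mathcal F$. Let $a=|A'|$ and $j=\lceil a/t\rceil$.

Cover $A'$ by $t$ subsets of size $j$ and apply a uniformly random permutation of $A'$. At least one of the $t$ images is always private. So $A$ has at least $\binom aj/t$ private $j$-subsets. The number of good $A$ with $|A'|=a$ is therefore at most
$$t\binom nj\Big/\binom aj\le t\,(en/a)^{1+a/t}.$$
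The function $a\ln(en/a)$ is increasing for $a\le n$. Summing over $1\le a\le u$ gives
$$\ln|\mathcal F|\le\frac ut\ln\frac{en}u+O_r(\ln n).$$
As $r\to\infty$, the main term is asymptotic to
$$\frac{e^{-1.7744}}{0.64\cdot0.36}\cdot\frac{n\ln r}{r^2}=(0.7360\ldots)\frac{n\ln r}{r^2}.$$
For large $r$ and then large $n$, this contradicts the assumed size of $\mathcal F$. $\square$
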